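# A Complete Graphical Criterion and Minimax Rates for Treatment Effects in Observational Network Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when, and how accurately, a global treatment effect can be learned from one observed network. The units share unknown nonparametric mechanisms, any variable may act across units, and hidden variables may act within or between units. The effect is a polynomial in the probabilities of finitely many local patterns. We prove that it is identifiable if and only if each pattern has a hedge-free copy somewhere in the network. The do-calculus on the unit-level graph is therefore incomplete, and one substitution rule completes it. The number of hedge-free copies is the effective sample size. On every bounded-degree network it determines the minimax error up to a factor $N^{o(1)}$, and this factor cannot be removed. A plug-in estimator attains the rate and is asymptotically normal. The observed variables are discrete, and the converse results require them to have sufficiently many levels. We show that some such requirement is unavoidable.

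## 1 Introduction

For i.i.d. units, a causal graph settles whether a treatment effect can be learned from observational data. The algorithm of Tian and Pearl (2002) either returns a formula for the effect or fails. A failure exhibits a subgraph, called a hedge, which proves that no formula exists (Shpitser and Pearl, 2006; Huang and Valtorta, 2006). Units in a social network are not independent. A vaccination protects the recipient's contacts, friends influence each other's decisions, and neighbors share causes that nobody records. Often only one network is observed, and the effect of interest compares two policies applied to the whole population.

Spohn, Henckel and Maathuis (2023) ask when graphical results for i.i.d. data remain valid in this setting. They show that adjustment sets read from a small generic graph yield root-$N$ estimators of global effects. Their model confines confounding to single units, routes interference through known features, and has a linear outcome equation. They leave open other identification strategies, unknown features and nonlinear outcomes.

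A general answer faces three obstacles. First, one network provides replication only because its units share their mechanisms, so this sharing must be part of the model. Second, sharing invalidates the classical completeness proofs. These alter the equations on one hedge, whereas a shared equation is altered at all units at once, and the change may be visible elsewhere. Indeed, an effect can be identifiable although every unit has a hedge (Example 3.6). Third, identification from a joint distribution differs from estimation from one draw. An effect can be unidentifiable for every $N$ and still be consistently estimable (Example 4.5).

In this paper we give the answer for nonparametric structural equation models with discrete observed variables. We decompose the effect into local factors and count the places in the network where each factor occurs without a hedge. The effect is identifiable exactly when all counts are positive (Theorem 3.5). The counts also give the minimax rate on every bounded-degree network, up to a factor $N^{o(1)}$ (Theorem 4.1). Both results allow the effect to be evaluated on a network other than the observed one. As a consequence, every effect that is identifiable in an acyclic generic graph in the i.i.d. sense is root-$N$ estimable on all bounded-degree networks (Corollary 4.2).

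Our work is closest to two recent papers on identification with shared mechanisms. Ejaz and Bareinboim (2026) give sufficient graphical conditions in relational models, a necessary condition for queries within one unit, and a decision procedure based on optimizing over neural models. Rabel and Runge (2026) identify effects under general symmetries by extracting and reassembling invariant pieces, and leave the completeness of their graphical operations as a conjecture. The sufficiency of our criterion follows the same idea. Our contributions are its necessity in the network model and the matching rates. We know of no earlier result of either kind for shared mechanisms with hidden confounding.

Ogburn and VanderWeele (2014) work with unit-level graphs, and Sherman and Shpitser (2018) give a complete algorithm for such graphs when mechanisms are not tied across units. In form, our criterion resembles the one for combining experiments (Lee et al., 2019; Kivva et al., 2022), with places in the network in the role of experiments. Estimation from one network in particular causal structures is studied by Ogburn et al. (2024) and Wu and Bhattacharya (2024).

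Section 2 describes the model and the target. Section 3 treats identification and Section 4 treats estimation. Section 5 discusses limitations. All proofs are in the appendix.

## 2 Preliminaries

We use the following setting as a running example.

**Example 2.1.** Vaccination $W_i$ raises the antibody level $M_i$ of person $i$. Illness $Y_i$ depends on $M_i$, on fitness $Z_i$, and on the vaccinations of the friends of $i$. A hidden attitude $U'_i$ affects $W_i$ and $Z_i$. People live in households of two, and the hidden habits $U_j$ of both members affect $M_i$ and $Z_i$ symmetrically.

### 2.1 Explicit Models with Hidden Variables and Unknown Features

A *generic graph* $\mathcal G$ is a finite directed graph, possibly with parallel edges, whose nodes are variables. Each variable is observed or hidden. The treatment $W$ and the outcome $Y$ are observed, and no edge leaves $Y$.

A *network* $I$ on units $1,\dots,N$ specifies a set of units $\mathcal N_e(i)$ for every edge $e$ of $\mathcal G$ and every unit $i$. For a within-unit edge, $\mathcal N_e(i)=\{i\}$. For other edges it may consist of friends, friends of friends or household members. The *explicit graph* $G$ has a node $B_i$, of *type* $B$, for each variable $B$ and unit $i$. It has an edge $B'_j\to B_i$ with label $e$ whenever $e:B'\to B$ and $j\in\mathcal N_e(i)$. Unlike the generic graph of Spohn et al. (2023), ours retains the between-unit edges.

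We call $I$ *$a$-local* if $G$ is acyclic and every node has at most $a$ ancestors and at most $a$ descendants, itself included. Every network with acyclic $G$ is $a$-local for some $a$. If $\mathcal G$ is acyclic and the degrees are bounded, then $a$ does not depend on $N$.

**Assumption 1.** For every variable $B$ and unit $i$,
$$
B_i\leftarrow g_B\Big(\big(\{\!\{B'_j: j\in\mathcal N_e(i)\}\!\}\big)_{e:B'\to B},\ \epsilon_{B_i}\Big),
$$
where $\{\!\{\cdot\}\!\}$ denotes a multiset. The errors are independent, and their distributions depend only on the type. An observed variable takes values in $\mathcal X_B=\{0,\dots,k_B-1\}$, with $k_B\ge2$ and $k_Y=2$. For some $\kappa>0$, its equation produces each value with probability at least $\kappa$, whatever the first argument of $g_B$. Hidden variables have arbitrary state spaces.

A *model* consists of the functions $g_B$, the error distributions and the hidden state spaces, all unknown. We write $k=\max_B k_B$. Unknown interference features are absorbed in $g_Y$ or represented as hidden variables. The assumption permits mediators, hidden confounding between units, peer effects in treatment uptake and finitely many rounds of contagion. A randomized unit is one with $\mathcal N_e(i)=\emptyset$ for all edges into $W$. An outcome in $[0,1]$ can be replaced by a Bernoulli draw with mean $(1+2Y)/4$, which halves every effect.

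### 2.2 Target Treatment Effects

We observe one draw $X$ of all observed nodes on $I$. The effect is evaluated on a network $I'$ with $N'$ units, where usually $I'=I$. For $\pi,\eta\in[0,1]$, the *global treatment effect* is
$$
\tau=\frac1{N'}\sum_{i=1}^{N'}\Big(\mathbb E\big[Y_i\mid \mathrm{do}(\bar W\overset{\text{i.i.d.}}{\sim}\mathrm{Bern}(\pi))\big]-\mathbb E\big[Y_i\mid \mathrm{do}(\bar W\overset{\text{i.i.d.}}{\sim}\mathrm{Bern}(\eta))\big]\Big),
$$
where $\bar W$ is the vector of all treatments. The choice $(\pi,\eta)=(1,0)$ gives the global average treatment effect (GATE). We call $\tau$ *identifiable* if any two models with the same distribution of $X$ have the same $\tau$. Throughout, $I$ and $I'$ are known and $a$-local.

## 3 Identification of the Target Treatment Effects

### 3.1 Diagrams

Let $\mathbf O$ be the set of observed nodes of $G$. For $v\in\mathbf O$, let $h(v)$ be the set of hidden nodes that reach $v$ along a directed path of hidden nodes, and put $h(S)=\bigcup_{v\in S}h(v)$. An observed node is a *parent* of $v$ if it has an edge into $\{v\}\cup h(v)$. Two observed nodes $u,v$ are *linked* if $h(u)\cap h(v)\neq\emptyset$. These relations are the directed and bidirected edges of the latent projection. The words *connected* and *component* always refer to links. The components of $\mathbf O$ are the *districts*.

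**Definition 3.1 (Frames and diagrams).** Let $S\subseteq\mathbf O$, and let $x$ assign values to the observed nodes. The *frame* $S^x$ is the graph on $S\cup h(S)$ that keeps the edges leaving hidden nodes. It records types and edge labels, but not unit indices. Each node $B_i$ also carries its *inputs*, namely the multiset $\{\!\{x_{B'_j}:j\in\mathcal N_e(i)\}\!\}$ for every edge $e:B'\to B$ with $B'$ observed. The values in this multiset are inputs *of type* $B'$.

A *diagram* $F=(\Phi,y)$ is a frame $\Phi$ with an *output* $y_v$ at each of its $|F|$ observed nodes. We put $\langle S,x\rangle=(S^x,x_S)$. Isomorphisms preserve types, labels, inputs and outputs.

A frame forgets which nodes supplied its inputs. This is similar to the node splitting of Richardson and Robins (2013). We write $\Phi|K$ for the subframe on $K\cup h(K)$, and $\Phi-v$ for the subframe on all observed nodes other than $v$.

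Let $Q(F)$ be the probability that the structural equations, run in the frame with the given inputs, produce the given outputs. Thus $Q\langle S,x\rangle$ is Tian's c-factor of $S$. By Assumption 1, $Q(F)$ depends only on the isomorphism class of $F$, and
$$
Q(F\sqcup F')=Q(F)\,Q(F'),\qquad \sum_{y_v}Q(\Phi,y)=Q(\Phi-v,y_{-v}). \tag{1}
$$

In the explicit graph of $I'$, let $\mathbf A_i$ be the smallest set that contains $Y_i$ and all non-treatment parents of its members. Let $\mathbf T_i$ be the set of treatment nodes that are parents of a node of $\mathbf A_i$.

**Proposition 3.2 (Decomposition).** *We have $\mathbb P(X=x)=Q\langle\mathbf O,x\rangle$ and*
$$
\tau=\sum_\Gamma\omega_\Gamma\,Q(\Gamma),\qquad 
\omega_\Gamma=\frac1{N'}\sum_{i=1}^{N'}\ \sum_{x:\ \langle\mathbf A_i,x\rangle\cong\Gamma}\big(b_\pi(x_{\mathbf T_i})-b_\eta(x_{\mathbf T_i})\big). \tag{2}
$$
*Here $\Gamma$ ranges over isomorphism classes of diagrams, $x$ ranges over assignments to $\mathbf A_i\cup\mathbf T_i$ with $x_{Y_i}=1$, and $b_\pi$ is the mass function of independent $\mathrm{Bern}(\pi)$ variables.*

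The weights $\omega_\Gamma$ are known, and each $Q(\Gamma)$ is the product of $Q$ over the components of $\Gamma$.

### 3.2 Hedge-Free Copies

**Definition 3.3 (Factors, copies and hedges).** A *factor* is a component $D$ of some $\Gamma$ with $\omega_\Gamma\neq0$. Its *weight* $\omega(D)$ is the largest $|\omega_\Gamma|$ among such $\Gamma$. A *copy* of $D$ is a set $S\subseteq\mathbf O$ in the observed network with $\langle S,x\rangle\cong D$ for some $x$. A *hedge* over a connected set $S$ is a connected set $H\supsetneq S$ in which every node of $H\setminus S$ is a parent of a node of $H$. We write $n(D)$ for the number of copies of $D$ that have no hedge.

For fixed $\mathcal G$, $a$ and state spaces, all weights and counts are found by local searches in time $O(N+N')$. The next lemma is the algorithm of Tian and Pearl (2002).

**Lemma 3.4.** *If $S$ is connected and has no hedge, then $Q\langle S,x\rangle$ is a known rational function of the distribution of the observed ancestors of $S$. This function is smooth wherever all probabilities are positive.*

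So $Q(D)$ can be computed at any hedge-free copy and substituted into (2). Our first main result is that no other method can identify more. Its converse part needs room in the state spaces. Put
$$
m=a^{2a^2+1},\qquad k_0=a(m+1)+1 .
$$

**Assumption 2.** One of the following holds.

- (i) $k_B\ge k_0$ for all observed $B\neq Y$.
- (ii) $k_B\ge k_0$ for all observed $B\notin\{W,Y\}$, the treatment is binary, $\tau$ is the GATE, and treatment nodes are parents of outcome nodes only.

In case (i), the treatment has further levels besides the two used by the policies. Case (ii) allows hidden mediators but no observed ones. We have not tried to reduce $k_0$.

**Theorem 3.5 (Complete identification).** *If $n(D)\ge1$ for every factor $D$, then $\tau$ is identifiable. Conversely, suppose that Assumption 2 holds and that $n(D)=0$ for some factor $D$. Then there are two models, both with $\kappa=1/(2k)$, that have the same distribution of $X$ and different values of $\tau$.*

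Nonparametric identifiability is customarily required for all state spaces. In that sense the criterion is necessary and sufficient, for every generic graph and every pair of networks with acyclic explicit graphs.

The proof has two ingredients. First, apart from the identities (1), the numbers $Q(F)$ obey no algebraic relations, so they can be moved freely by changing the model (Lemma B.2). Second, we construct a perturbation that changes $Q(D)$ and routes the compensating changes through outputs that contradict the inputs of a hedge. Such configurations are never observed, so the perturbation is visible only at hedge-free copies (Lemma B.5).

**Example 3.6.** In Example 2.1, the components of $\mathbf A_i$ are $\{Y_i\}$ and $\{M_i,Z_i\}$. The set $\{W_i,M_i,Z_i\}$ is a hedge over the second. Hence the do-calculus in the explicit graph fails for every unit. However, if $j$ is the other member of the household, then $\{M_i,Z_j\}$ is a hedge-free copy. The expected outcome of unit $i$ when everybody receives treatment $w$ is therefore
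$$
\sum_{b,b'}\mathbb P\big(Y_i=1\mid M_i=b,\ Z_i=b',\ W_l=w\text{ for all friends }l\big)\ \mathbb P(M_i=b,\ Z_j=b'\mid W_i=w).
$$

**Example 3.7.** Assumption 2 cannot be dropped. Take within-unit edges $U\to Z$, $U\to W$, $U'\to Z$, $U'\to Y$ and $W\to Y$, with $U,U'$ hidden. Let $W_i$ also depend on the multiset $\{\!\{Z_i,Z_j\}\!\}$ of a household of two. Every copy $\{Y_i\}$ of a factor has the hedge $\{Z_i,W_i,Y_i\}$. So the GATE is not identifiable when $k_Z\ge k_0$.

If $Z$ is binary, however, the multiset $\{\!\{0,1\}\!\}$ is compatible with both values of $Z_i$. The identities (1) then give
$$
\mathbb E[Y_i\mid\mathrm{do}(W_i=w)]=\frac{\sum_b\mathbb P(Z_i=b,W_i=w,Y_i=1\mid Z_j=1-b)}{\sum_b\mathbb P(Z_i=b,W_i=w\mid Z_j=1-b)} .
$$

## 4 Estimation of Target Treatment Effects

### 4.1 The Estimator

Call two hedge-free copies of $D$ equivalent if the subgraphs of $G$ induced on their ancestors are isomorphic by a map that takes one copy to the other. Let $\mathcal C_D$ be a largest equivalence class. After fixing the isomorphisms, the observed ancestors of all $S\in\mathcal C_D$ have a common distribution $p_D$. By Lemma 3.4, $Q(D)=\psi_D(p_D)$ for a known function $\psi_D$.

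Let $e_S$ be the indicator vector of the configuration observed on the ancestors of $S$, and let $\hat p_D$ be its average over $\mathcal C_D$. Let $\hat Q(D)$ be $\psi_D(\hat p_D)$ truncated to $[0,1]$. If $n(D)=0$ or $\hat p_D$ has a zero entry, put $\hat Q(D)=1/2$. The estimator $\hat\tau$ substitutes these values into (2).

### 4.2 Minimax Rate and Inference

Define
$$
r=\max_{D}\frac{\omega(D)}{\sqrt{1+n(D)}},\qquad 
\mathcal R=\inf_{\tilde\tau}\ \sup_{\text{models}}\ \big(\mathbb E(\tilde\tau-\tau)^2\big)^{1/2}.
$$
The maximum is over factors, the infimum is over all estimators, and the supremum is over all models with the given state spaces and $\kappa$.

**Theorem 4.1 (Minimax rate).** *Fix $\mathcal G$, $a$, the observed state spaces and $0<\kappa\le1/(2k)$. The following hold for all $a$-local $I$ and $I'$, with positive constants that do not depend on the networks.*

1. *In every model, $\big(\mathbb E(\hat\tau-\tau)^2\big)^{1/2}\le Cr$.*
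2. *Under Assumption 2, for every $\delta>0$,*
$$
\mathcal R\ \ge\ c_\delta\max_D\frac{\omega(D)}{\sqrt{1+n(D)}}\,\min\Big\{1,\frac{1+n(D)}{N}\Big\}^{\delta}\ \ge\ c_\delta N^{-\delta}r .
$$
3. *Under Assumption 2, if all districts of $G$ have at most $L$ nodes, then $\mathcal R\ge c_L\,r$.*

Thus $\mathcal R=rN^{o(1)}$ along every sequence of $a$-local networks, even if one district covers the whole network. Consider a factor whose weight stays bounded away from zero. Root-$N$ estimation requires it to have of order $N$ hedge-free copies. If it has none, then no estimator converges at any polynomial rate.

The next result transfers the whole i.i.d. identification theory, including adjustment and the front-door criterion, to networks.

**Corollary 4.2.** *Let $\mathcal G$ be acyclic. Suppose that the algorithm of Tian and Pearl identifies the effect of $W$ on $Y$ in $\mathcal G$, read as an ordinary causal graph. Then $r\le CN^{-1/2}$ for every $a$-local network $I=I'$.*

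For inference, write (2) as $\tau=\Psi((p_D)_D)$ by inserting $Q(D)=\psi_D(p_D)$, and put
$$
\xi_{D,S}=|\mathcal C_D|^{-1}\,\nabla_{p_D}\Psi^{\top}(e_S-p_D),\qquad \sigma^2=\operatorname{Var}\Big(\sum_D\sum_{S\in\mathcal C_D}\xi_{D,S}\Big).
$$
Let $\hat\xi_{D,S}$ be the plug-in version of $\xi_{D,S}$. Let $\hat\sigma^2$ be the sum of $\hat\xi_{D,S}\,\hat\xi_{D',S'}$ over all ordered pairs for which $S$ and $S'$ have a common ancestor.

**Theorem 4.3 (Asymptotic normality).** *Consider a sequence of networks and models with fixed $\mathcal G$, $a$, $\kappa$ and observed state spaces. If $\min_Dn(D)\to\infty$ and $\liminf\sigma/r>0$, then $(\hat\tau-\tau)/\hat\sigma\xrightarrow{d}\mathcal N(0,1)$.*

The first example below evaluates the rate. The second shows that part 2 of Theorem 4.1 is false for $\delta=0$.

**Example 4.4.** Let $W$ and $Y$ be binary, and let a hidden $U_i$ affect $W_i$. Let $Y_i$ depend on $W_i$, on the treatments of the friends of $i$, and on the variables $U_j$ of the relatives of $i$. Assumption 2(ii) holds for the GATE. The set $\{Y_i\}$ has a hedge exactly when some friend of $i$ is also a relative.

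Let $q_{f,g}$ be the share of units with $f$ friends and $g$ relatives. Let $n_{f,g}$ be the number of these units for which no friend is a relative. The GATE is identifiable if and only if $n_{f,g}\ge1$ whenever $q_{f,g}>0$. With bounded degrees, the minimax error is $N^{o(1)}\max_{f,g}q_{f,g}(1+n_{f,g})^{-1/2}$.

**Example 4.5.** Let the networks be unions of directed cycles. Let $Z_i$ depend on the ordered pair $(U_i,U_{i+1})$ of hidden variables. Let $Y_i$ depend on $(W_i,Z_i,Z_{i+1},Z_{i+2})$, where $W_i$ is binary and has no causes, and let $k_Z\ge k_0$. The target is the GATE on a triangle $I'$. The observed network has no triangles, but for each $j\geq2$ its number of cycles of length $3j$ tends to infinity.

The factors on $\{Z_1,Z_2,Z_3\}$ have weight one and no copies. So $\tau$ is unidentifiable for every $N$, and $r\ge1$. Nevertheless $\mathcal R\to0$, as we show in Appendix D. By Theorem 4.1 the convergence is slower than every power of $N$.

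## 5 Discussion

Sharing mechanisms across units adds exactly one rule to nonparametric graphical identification: a factor may be replaced by an isomorphic one from another place. Counting these places gives the minimax rate. Since randomized units are part of the model, the counts also show where, and on what scale, an experiment would improve an observational study.

The results have three limitations. First, the criterion is always sufficient, but it need not be necessary for small fixed state spaces (Example 3.7). For a binary treatment we prove necessity only under Assumption 2(ii). Known features or linearity can likewise identify more. Second, the rates concern discrete observed variables and bounded degrees, and the constants grow quickly with $a$. Continuous covariates or growing degrees call for further structure, such as the linear model of Spohn et al. (2023). Third, we do not treat equilibrium feedback or networks that are themselves caused by hidden variables, and we do not claim that $\hat\tau$ has the smallest asymptotic variance.

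## Appendix A: Graphical Preliminaries

All frames below come from $a$-local networks. This class is closed under subframes and disjoint unions, and a frame is the disjoint union of the subframes on its components. We use the following facts.

- Each observed node has at most $a$ parents and is linked to at most $a^2$ nodes, counting itself.
- At most $a^{4j}$ connected sets of size $j$ contain a given node, since each is the range of a walk of length $2(j-1)$.
- Up to isomorphism, there are finitely many diagrams with at most $L$ observed nodes.
- We have $|\mathbf A_i\cup\mathbf T_i|\le a$. A hedge over $S$ consists of ancestors of $S$, so it has at most $a^2$ nodes if $|S|\le a$.

For a node $v$ of type $B$ we write $k_v=k_B$, and we do the same for other quantities indexed by types.

## Appendix B: Preparatory Results

Assumption 2 holds throughout this appendix. Fix a factor $D$ and a diagram $\Gamma_0$ that has $D$ as a component and satisfies $|\omega_{\Gamma_0}|=\omega(D)$. Let $J_B$ be the set of values that occur in $\Gamma_0$ as inputs or outputs of type $B$. Then $|J_B|\le a$ and $J_Y=\{1\}$. In case (ii), all treatment inputs of $\Gamma_0$ are equal, so $|J_W|\le1$. We can therefore define $o_B=\min(\mathcal X_B\setminus J_B)$ for every observed $B$.

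Constants $c,C>0$ may depend on $\mathcal G$, $a$, the state spaces and the integer $L$ below. There are finitely many possible pairs $(\Gamma_0,D)$, so the constants do not depend on the networks.

### B.1 The Algebra of Diagrams

Let $\mathcal A$ be the real vector space spanned by the isomorphism classes of diagrams, modulo the relations $\sum_{y_v}(\Phi,y)=(\Phi-v,y_{-v})$. Disjoint union makes $\mathcal A$ a commutative algebra. By (1), each model defines a homomorphism $\mathcal A\to\mathbb R$ with $F\mapsto Q(F)$. We call the image of an element its *value* in the model. We regard $\tau=\sum_\Gamma\omega_\Gamma\Gamma$ as an element of $\mathcal A$.

For a function $f$ of the output vector of a frame, with values in any vector space, define
$$
\Sigma_vf(y)=\sum_{b\in\mathcal X_v}f(y^{v\to b}),\qquad E_v=k_v^{-1}\Sigma_v,\qquad R_v^bf(y)=\mathbf 1\{y_v=b\}\,\Sigma_vf(y).
$$
Here $y^{v\to b}$ is $y$ with $y_v$ replaced by $b$. Operators at different nodes commute, and $\Sigma_vR_v^b=\Sigma_v$.

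Write $[\Phi]$ for the $\mathcal A$-valued function $y\mapsto(\Phi,y)$, and let $V$ be the set of observed nodes of $\Phi$. Define the centered diagrams by $\theta(\Phi,\cdot)=\prod_{v\in V}(1-E_v)[\Phi]$. Then $\theta$ is multiplicative over disjoint unions, and its sum over the output of any node is zero. Expanding $1=\prod_v\{(1-E_v)+E_v\}$ gives
$$
(\Phi,y)=\sum_{K\subseteq V}\theta(\Phi|K,y_K)\prod_{v\in V\setminus K}k_v^{-1}. \tag{3}
$$
Call a diagram *reduced* if no node $v$ has output $o_v$.

**Lemma B.1.** *The reduced diagrams form a basis of $\mathcal A$, and so do the elements $\theta(F)$ with $F$ reduced. In either basis, the members with $|F|\le s$ span the same space as all diagrams with at most $s$ observed nodes.*

*Proof.* At every node $v$ with output $o_v$, simultaneously substitute the deletion of $v$ minus the sum over the other outputs of $v$. This linear map takes values in the span of the reduced diagrams. It fixes reduced diagrams, annihilates the relations, and changes each diagram by a combination of relations. Hence the reduced diagrams form a basis. For reduced $F$, the element $\theta(F)$ equals $F$ plus a combination of smaller reduced diagrams. $\square$

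Thus $\mathcal A$ is the polynomial ring in the variables $\theta(F)$ with $F$ connected and reduced. For an arbitrary $F$, the element $\theta(F)$ is a linear combination of the $\theta(F')$ with $F'$ reduced and on the same frame.

### B.2 Free Coordinates

Let $\mathcal B_L$ be the finite set of connected reduced diagrams with at most $L$ observed nodes. The next lemma is an analogue of the independence of connected subgraph densities (Erdős et al., 1979). Perturbations of the uniform distribution were used for hidden variable graphs by Evans (2018).

**Lemma B.2.** *For every $L$ there are a closed ball $\mathcal Z\subset\mathbb R^{\mathcal B_L}$ of positive radius and models $\mathcal M(z,\rho)$, for $z\in\mathcal Z$ and $0<\rho\le1$, with the following properties.*

1. *Every model satisfies Assumption 1 with $\kappa=1/(2k)$.*
2. *For $F\in\mathcal B_L$, the value of $\theta(F)$ is $\rho^{|F|}z_F$.*
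3. *For every diagram $F$, the value of $\theta(F)$ is at most $\rho^{|F|}$ in modulus. It is smooth in $z$, with gradient of norm at most $C|F|\rho^{|F|}$.*

*Proof.* Fix an integer $q$. The error of each hidden node is a *tag*, equal to $j\in\{1,\dots,q\}$ with probability $s_j$ and to $0$ otherwise. A hidden node returns its type, its tag and its entire argument. The type and argument of an observed node $v$ then form a nested record $\beta_v$. This record lists the types, tags, inputs and labelled incoming edges on $\{v\}\cup h(v)$. Only finitely many records occur in $a$-local networks.

For each such record $\beta$ of type $B$ that contains no tag $0$, and each $b\neq o_B$, introduce a parameter $\phi(\beta,b)$. Put $\phi(\beta,o_B)=-\sum_{b\ne o_B}\phi(\beta,b)$, and put $\phi=0$ on all other records. An observed node outputs $b$ with probability $1/k_B+\rho\,\phi(\beta,b)$. We restrict $(s,\phi)$ to the nonempty open set on which $s_j>0$, $\sum_js_j<1$ and $|\phi(\beta,b)|<1/(2k_B)$ for all $b$. This gives property 1.

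Given the tags, the outputs in a frame are independent. So the value of $\theta(F)$, for $F=(\Phi,y)$, is $\rho^{|F|}f_F$, where
$$
f_F(s,\phi)=\sum_{\lambda}\ \prod_{u\text{ hidden}}s_{\lambda(u)}\prod_{v\text{ observed}}\phi(\beta_v^\lambda,y_v)
$$
and $\lambda$ ranges over the maps from the hidden nodes of $F$ to $\{1,\dots,q\}$.

For reduced $F$, the polynomial $f_F$ has nonnegative coefficients. If $F$ has at most $q$ hidden nodes, take the monomial of an injective $\lambda$. Distinct hidden nodes then have distinct tags, so the records and outputs in this monomial determine $F$ up to isomorphism. The monomial therefore occurs in $f_F$ and in no other $f_{F'}$ with $F'$ reduced. Hence the $f_F$ of the reduced diagrams with at most $q$ hidden nodes are linearly independent.

Let $\mathfrak p_q$ be the ideal of polynomial relations among $(f_F)_{F\in\mathcal B_L}$. It is prime. Setting $s_{q+1}=0$ shows that $\mathfrak p_{q+1}\subseteq\mathfrak p_q$. Since $f_Ff_{F'}=f_{F\sqcup F'}$, the linear independence above gives $\bigcap_q\mathfrak p_q=0$. A descending chain of prime ideals in a polynomial ring in finitely many variables stabilizes. So $\mathfrak p_q=0$ for some $q$, which we now fix.

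The $f_F$ with $F\in\mathcal B_L$ are thus algebraically independent. By the Jacobian criterion, their Jacobian has rank $|\mathcal B_L|$ at some point of our open set. The implicit function theorem gives a smooth right inverse $z\mapsto(s,\phi)$ on a small closed ball. This proves property 2.

Finally, $f_F$ is the expectation of a product of $|F|$ factors bounded by one, taken over at most $a|F|$ independent tags. So $|f_F|\le1$, and each partial derivative of $f_F$ is at most $C|F|$ in modulus. This proves property 3. $\square$

### B.3 A Local Perturbation

Fix a frame $\Phi$ with observed nodes $V$. An *embedding* $\iota$ is an isomorphism from the frame of $D$ onto a subframe $\Phi|S$. It transports the outputs of $D$ to values $d_v\in J_v$ for $v\in S$.

Call a set $K$ with $S\subseteq K\subseteq V$ *admissible* if each of its nodes is joined to $S$ by at most $a^2$ links inside $K$. Admissible sets are connected and have at most $m$ nodes. Their unions are admissible, so every $T\supseteq S$ has a largest admissible subset.

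For a node $v\in K$ of type $B$, let $*_v(K)$ be the smallest element of $\mathcal X_B\setminus J_B$ that is not an input of type $B$ in $\Phi|K$. If there is no such element, let $*_v(K)=o_B$. Define operators recursively over the admissible sets by
$$
\ell_S=\prod_{v\in S}\big(R_v^{d_v}-R_v^{o_v}\big),\qquad 
\ell_K=-\prod_{v\in K\setminus S}\big(1-R_v^{*_v(K)}\big)\sum_{\substack{K'\subsetneq K\\ K'\text{ admissible}}}\ell_{K'}\quad(K\neq S). \tag{4}
$$
They have three properties.

- (P1) $\ell_K$ acts only on the coordinates in $K$, and it is determined by $\Phi|K$ and $\iota$.
- (P2) $\ell_K$ is $\ell_S$ times a polynomial in operators $R_v^b$ with $v\in K\setminus S$ and $b\notin J_v$.
- (P3) $\Sigma_v\ell_K=0$ for every $v\in K$.

The first two follow by induction. The third follows from (P2) for $v\in S$, and from $\Sigma_v(1-R_v^b)=0$ for $v\in K\setminus S$.

For $T\subseteq V$, let $\mathcal L^\iota_T$ be the sum of $\ell_K$ over the admissible $K\subseteq T$. By (P1) and (P3),
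$$
\Sigma_v\mathcal L^\iota_T=\mathcal L^\iota_{T\setminus\{v\}}\Sigma_v. \tag{5}
$$
We define the perturbation by
$$
\partial[\Phi]=\sum_\iota\mathcal L^\iota_V[\Phi]. \tag{6}
$$

**Lemma B.3.** *Formula (6) defines a derivation $\partial$ of $\mathcal A$. For every diagram $F$, the element $\partial\theta(F)$ is a linear combination of elements $\theta(F')$ with $|F|-m\le|F'|\le|F|$. The absolute values of the coefficients sum to at most $C|F|$.*

*Proof.* The definition is invariant under isomorphisms. By (5) and (P1), $\Sigma_v\partial[\Phi]=\partial[\Phi-v]$, so $\partial$ respects the relations. Admissible sets are connected, so in a disjoint union each lies in one of the two parts. This gives the Leibniz rule.

By (P1) and (P3),
$$
\partial\theta(\Phi,\cdot)=\sum_{\iota,K}\ell_K\prod_{v\in V\setminus K}(1-E_v)[\Phi].
$$
As in (3),
$$
\prod_{v\in V\setminus K}(1-E_v)[\Phi]=\sum_{K'\subseteq K}\theta\big(\Phi|(V\setminus K'),\cdot\big)\prod_{v\in K'}k_v^{-1}.
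$$
There are at most $C|F|$ pairs $(\iota,K)$. Each has $|K|\le m$, and the entries of $\ell_K$ are bounded. $\square$

**Lemma B.4 (Cancellation).** *Let $H\supsetneq S$ be admissible. Suppose that $y_v\neq *_v(K)$ for all $v\in H\setminus S$ and all admissible $K\supseteq H$. Then $\mathcal L_T^\iota f(y')=0$ for every $T\supseteq H$, every function $f$, and every $y'$ that agrees with $y$ on $H$.*

*Proof.* We use induction on $|T|$. Replacing $T$ by its largest admissible subset, we may assume that $T=K$ is admissible. We use a second induction on the number of nodes $v\in K\setminus S$ with $y'_v=*_v(K)$.

Suppose that there is no such node. In the expansion of the product in the second formula of (4), every term that contains some $R_v^{*_v(K)}$ vanishes at $y'$. So $\ell_Kf(y')=-\sum_{K'\subsetneq K}\ell_{K'}f(y')$, which is the claim.

Otherwise take such a node $v$. By hypothesis $v\notin H$, and (5) gives
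$$
\mathcal L^\iota_Kf(y')=\mathcal L^\iota_{K\setminus\{v\}}\Sigma_vf(y')-\sum_{b\neq y'_v}\mathcal L^\iota_Kf\big(y'^{\,v\to b}\big).
$$
The first term vanishes by the first induction, and the others vanish by the second. $\square$

**Lemma B.5 (Effect on the data).** *For every assignment $x$, an embedding contributes to $\partial\langle\mathbf O,x\rangle$ only if its image $S$ is a hedge-free copy of $D$.*

*Proof.* Here $\Phi=\mathbf O^x$ and $y=x$. Suppose that $S$ has a hedge $H$. It is connected and has at most $a^2$ nodes, so it is admissible. Let $v\in H\setminus S$, and let $K\supseteq H$ be admissible. Since $v$ is a parent of a node of $H$, it is not an outcome node, and $x_v$ is an input of its type in $\Phi|K$.

If $k_v\ge k_0$, then $*_v(K)$ is not such an input, because $\Phi|K$ has at most $am$ distinct inputs of that type and $|J_v|\le a$. Hence $x_v\neq *_v(K)$.

Otherwise we are in case (ii), and $v$ is a treatment node. It is then a parent of an outcome node in $H$. That node is a parent of nothing, so it lies in $S$. Thus $x_v$ is an input of $D$, and $x_v\in J_W$. Again $x_v\ne *_v(K)$. By Lemma B.4, the embedding contributes zero.

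It remains to show that the image of a contributing embedding is a copy. By (P2), $x_v\in\{d_v,o_v\}$ for all $v\in S$. A node with $x_v=o_v$ is not a parent of any node of $S$, because $o_v$ is not an input of its type in $D$. Changing these values to $d_v$ leaves the frame $S^x$ unchanged and produces a diagram isomorphic to $D$. $\square$

**Lemma B.6 (Effect on the target).** *In the basis of reduced diagrams, the coefficient of $\Gamma_0-D$ in $\partial\tau$ is a positive integer multiple of $\omega_{\Gamma_0}$. Here $\Gamma_0-D$ is $\Gamma_0$ with one component $D$ removed.*

*Proof.* Consider a term $\Gamma=\langle\mathbf A_i,x\rangle$ of (2).

First suppose that $x_v\in J_v$ for all $v\in\mathbf A_i$. If the image $S$ of an embedding is not a whole component, then the largest admissible set is larger than $S$. Lemma B.4 applies with this set as $H$, so the embedding contributes zero. If $S$ is a component, then $\mathcal L_V^\iota=\ell_S$, and the contribution is $\mathbf 1\{x_S=d\}$ times $\Gamma$ with $S$ removed. Hence $\partial\Gamma=\nu\,(\Gamma-D)$, where $\nu$ counts the isomorphisms from $D$ onto components of $\Gamma$. When $\nu>0$, the diagram $\Gamma-D$ is reduced, and it is isomorphic to $\Gamma_0-D$ only if $\Gamma\cong\Gamma_0$.

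Now suppose that $x_u\notin J_u$ for some $u\in\mathbf A_i$, and take the last such $u$ in a topological order. Since $J_Y=\{1\}$, we have $u\ne Y_i$. So $u$ is a parent of some $v\in\mathbf A_i$, and $x_v\in J_v$. The subframe on $\{v\}$ has the input $x_u\notin J_u$. Therefore $v$ lies in the image of no embedding.

By (P2), every operator at $v$ has the form $R_v^b$ with $b\neq x_v$, and any product containing one vanishes at $x$. So $\partial\Gamma$ is a combination of diagrams that have the frame of $\Gamma$ and the output $x_v\ne o_v$ at $v$. The substitution of Lemma B.1 never deletes this node. Every reduced diagram that arises thus has the input $x_u$, and so differs from $\Gamma_0-D$. $\square$

### B.4 A Path of Models

**Lemma B.7.** *Let $L\ge a$. There is a constant $t_1>0$ such that the following holds. For every $\rho\in(0,1]$ there is a smooth path $(z_t)_{0\le t\le t_1}$ in $\mathcal Z$ with $\|\dot z_t\|\le C$, along which the values in the models $\mathcal M(z_t,\rho)$ satisfy*
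$$
\frac{d}{dt}\theta(F)=\rho^m\,\partial\theta(F)\quad\text{for all }|F|\le L,\qquad\qquad |\tau_t-\tau_0|\ge c\,\omega(D)\,\rho^{m+a}\,t. \tag{7}
$$

*Proof.* For $F\in\mathcal B_L$, let $\chi_F(z,\rho)$ be $\rho^{m-|F|}$ times the value of $\partial\theta(F)$ in $\mathcal M(z,\rho)$. By Lemmas B.2 and B.3, $\chi_F$ is a polynomial in $z$ and $\rho$. It is therefore bounded on $\mathcal Z\times[0,1]$.

Let $\mathcal Z'$ be the concentric ball with half the radius of $\mathcal Z$. A solution of $\dot z=\chi(z,\rho)$ that starts in $\mathcal Z'$ stays in $\mathcal Z$ for a time bounded below by a constant. Along it, the first identity in (7) holds for $F\in\mathcal B_L$. By linearity and the Leibniz rule, it extends to all polynomials in these $\theta(F)$. In particular it holds for all $|F|\le L$, and $d\tau_t/dt=\rho^mg(z_t)$, where $g(z)$ is the value of $\partial\tau$ in $\mathcal M(z,\rho)$.

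The element $\partial\tau$ lies in the finite-dimensional span of the diagrams with at most $a$ observed nodes. By Lemma B.6 and a change of basis, one of its coefficients in the $\theta$ basis has modulus at least $c\,\omega(D)$. So $g$ is a polynomial of degree at most $a$ with a coefficient of modulus at least $c\,\omega(D)\rho^a$.

Let $z_0$ maximize $|g|$ on $\mathcal Z'$. All norms on polynomials of degree at most $a$ are equivalent. Hence $|g(z_0)|\ge c\,\omega(D)\rho^a$, and the Lipschitz constant of $g$ on $\mathcal Z$ is at most $C|g(z_0)|$. For a small enough constant $t_1$, we obtain $|g(z_t)-g(z_0)|\le|g(z_0)|/2$ on $[0,t_1]$. Integration gives the second claim. $\square$

## Appendix C: Proofs for Section 3

**Proof of Proposition 3.2.** Fix the errors. Since $G$ is acyclic, $X=x$ holds exactly when the equations, run with inputs taken from $x$, return the outputs $x$. This gives the first claim. All parents of nodes of $\mathbf A_i$ lie in $\mathbf A_i\cup\mathbf T_i$. So the same argument shows that $Q\langle\mathbf A_i,x\rangle$ is the probability of $x_{\mathbf A_i}$ when the treatments in $\mathbf T_i$ are set to $x_{\mathbf T_i}$. Summing over $x$ and averaging over $i$ gives (2). $\square$

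**Proof of Lemma 3.4.** Start with the set $T$ of observed ancestors of $S$, for which $Q\langle T,x\rangle=\mathbb P(X_T=x_T)$. We shrink $T$ while keeping $T\supseteq S$ and keeping the function $Q\langle T,\cdot\rangle$ known.

If some $v\in T\setminus S$ is a parent of no node of $T$, then summing over $x_v$ gives $Q\langle T\setminus\{v\},x\rangle$.

If $T$ is disconnected, order it topologically as $v_1,v_2,\dots$, and let $T_j=\{v_1,\dots,v_j\}$. Each $Q\langle T_j,x\rangle$ is obtained by summation. By (1), the component $T'$ that contains $S$ satisfies
$$
Q\langle T',x\rangle=\prod_{j:\,v_j\in T'}\frac{Q\langle T_j,x\rangle}{Q\langle T_{j-1},x\rangle}.
$$

If neither step applies, then $T=S$, since otherwise $T$ would be a hedge. Only sums, products and quotients of positive numbers were used. $\square$

**Proof of Theorem 3.5.** Sufficiency follows from Proposition 3.2 and Lemma 3.4.

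For necessity, let $n(D)=0$. Apply Lemma B.7 with $\rho=1$ and $L\geq\max(a,|\mathbf O|)$. By (3) and (7), the derivative of $\mathbb P_t(X=x)$ is the value of $\partial\langle\mathbf O,x\rangle$. This is zero for every $x$ by Lemma B.5. The models at $t=0$ and $t=t_1$ thus have the same distribution of $X$. By (7), their effects differ. $\square$

## Appendix D: Proofs for Section 4

**Proof of Theorem 4.1, part 1.** The number of equivalence classes is bounded, so $|\mathcal C_D|\ge c\,n(D)$. Each copy shares an ancestor with at most $C$ other copies, and copies with disjoint ancestor sets have independent indicator vectors. Hence $\mathbb E\|\hat p_D-p_D\|^2\le C/n(D)$ when $n(D)\ge1$.

Every entry of $p_D$ is at least $\kappa^{a^2}$. If $\|\hat p_D-p_D\|\le\kappa^{a^2}/2$, the smoothness of $\psi_D$ gives
$$
|\hat Q(D)-Q(D)|\le C\|\hat p_D-p_D\|.
$$
Otherwise the same bound holds because its left side is at most one. So $\mathbb E(\hat Q(D)-Q(D))^2\le C/(1+n(D))$, which is also true when $n(D)=0$.

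The sum (2) has a bounded number of terms, each a product of at most $a$ numbers in $[0,1]$. Therefore $|\hat\tau-\tau|\le C\sum_D\omega(D)|\hat Q(D)-Q(D)|$, and the claim follows. $\square$

**Proof of Theorem 4.1, parts 2 and 3.** Fix a factor $D$, write $n=n(D)$, and take the path of Lemma B.7. Let $P_t(x)=\mathbb P_t(X=x)$. We bound the Fisher information $\mathcal I(t)$ of this path.

*Step 1: the derivative of the likelihood.* For an element of $\mathcal A$, let $\Delta$ denote the time derivative of its value minus the value of $\rho^m\partial$ applied to it. Then $\Delta$ satisfies the Leibniz rule. By (7), $\Delta\theta(F)=0$ for $|F|\le L$. By Lemmas B.2 and B.3, $|\Delta\theta(F)|\le C|F|\rho^{|F|}$ for every $F$.

For a connected set $K\subseteq\mathbf O$, let $\bar K$ be $K$ together with all nodes linked to it. Expand $\langle\mathbf O,x\rangle$ by (3), and apply the Leibniz rule to the components of each term. The sets that have $K$ as a component are the sets $K\cup T$ with $T\subseteq\mathbf O\setminus\bar K$. Summing over $T$ by (3) again, we obtain
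$$
\dot P_t(x)=\rho^m\,\partial\langle\mathbf O,x\rangle+\sum_{\substack{K\text{ connected}\\|K|>L}}\Delta\theta\langle K,x\rangle\;Q\langle\mathbf O\setminus\bar K,x\rangle\prod_{v\in\bar K\setminus K}k_v^{-1}, \tag{8}
$$
where all elements are evaluated in the model at time $t$.

*Step 2: a local representation of the score.* Let $\zeta$ be the vector of errors of the hidden nodes. Let $p_v(b)\ge1/(2k)$ be the probability of output $b$ at $v$ in the frame $\mathbf O^x$, given $\zeta$. Then $\mathbb P_t(X=x\mid\zeta)=\prod_vp_v(x_v)$. By Bayes' formula, for any set $T\subseteq\mathbf O$ and any $y$ that equals $x$ outside $T$,
$$
\frac{Q(\mathbf O^x,y)}{P_t(x)}=\mathbb E\Big[\prod_{v\in T}\frac{p_v(y_v)}{p_v(x_v)}\Bigm| X=x\Big],\qquad
\frac{Q\langle\mathbf O\setminus T,x\rangle}{P_t(x)}=\mathbb E\Big[\prod_{v\in T}\frac1{p_v(x_v)}\Bigm| X=x\Big].
$$

By Lemma B.5, the first term of (8) is a sum over the $n$ hedge-free copies $S$. The summand for $S$ changes outputs only on the largest admissible set $K_S$ around $S$. Its coefficients are bounded, and they depend on $x$ only through $\langle K_S,x\rangle$. Inserting the two identities into (8) therefore gives
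$$
\frac{\dot P_t(X)}{P_t(X)}=\mathbb E\Big[\sum_S\Lambda_S+\sum_{|K|>L}\Lambda'_K\Bigm| X\Big].
$$
Here $\Lambda_S$ is a function of the errors at the ancestors of $K_S$, and $|\Lambda_S|\le C$. Likewise, $\Lambda'_K$ is a function of the errors at the ancestors of $\bar K$, and
$$
|\Lambda'_K|\le C|K|\rho^{|K|}(2k)^{a^2|K|}.
$$

*Step 3: the variance.* We use the following consequence of the inequality of Efron and Stein (1981). If a function of independent variables changes by at most $b_u$ when variable $u$ is changed, then its variance is at most $\sum_ub_u^2$.

The sum $\sum_S\Lambda_S$ depends on at most $Cn$ errors, and each of them changes it by at most $C$. So its variance is at most $Cn$.

A given error affects $\Lambda'_K$ only if $K$ contains one of at most $a^3$ specified nodes. Put $\rho_0=\{2a^4(2k)^{a^2}\}^{-1}$. For $\rho\le\rho_0$, one error changes $\sum_K\Lambda'_K$ by at most
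$$
C\sum_{j>L}j\,a^{4j}(2k)^{a^2j}\rho^j\le C\rho^L .
$$
There are at most $CN$ errors, so this sum has variance at most $CN\rho^{2L}$. The score has mean zero, and conditional expectation does not increase variance. Hence
$$
\mathcal I(t)\le C\big(n+N\rho^{2L}\big).
$$

*Step 4: two-point bound.* Take $\rho=\rho_0\min\{1,(1+n)/N\}^{1/(2L)}$, so that $\mathcal I(t)\le C(1+n)$. Take $t=t_*(1+n)^{-1/2}$ with a small enough constant $t_*\le t_1$. Then
$$
\sum_x|P_t(x)-P_0(x)|\le\int_0^t\sqrt{\mathcal I(s)}\,ds\le1,
$$
and so $\sum_x\min\{P_0(x),P_t(x)\}\ge1/2$. For every estimator $\tilde\tau$, it follows that
$$
\mathbb E_0|\tilde\tau-\tau_0|+\mathbb E_t|\tilde\tau-\tau_t|\ge|\tau_t-\tau_0|/2 .
$$
By (7),
$$
\mathcal R\ge c\,\frac{\omega(D)}{\sqrt{1+n}}\min\Big\{1,\frac{1+n}N\Big\}^{(m+a)/(2L)} .
$$
Choosing $L\ge\max\{a,(m+a)/(2\delta)\}$ and maximizing over $D$ proves part 2.

For part 3, we may assume $L\ge a$. The sum in (8) is then empty, so $\mathcal I(t)\le Cn$, and we can take $\rho=1$. $\square$

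**Proof of Corollary 4.2.** Let $\mathbf A$ be the analogue of $\mathbf A_i$ in $\mathcal G$. The algorithm, which is the procedure in the proof of Lemma 3.4, succeeds exactly when no component of $\mathbf A$ has a hedge in $\mathcal G$.

Suppose that a component $S$ of some $\mathbf A_i$ has a hedge $H$ in $G$. Then $H$ contains a treatment node. Otherwise $H\subseteq\mathbf A_i$, and $S$ would not be a component. Dropping unit indices maps parents to parents, and it maps linked nodes to linked or equal variables. It therefore maps $S$ into a component $S^*$ of $\mathbf A$. The union of $S^*$ and the image of $H$ is connected and contains $W\notin S^*$. Each of its variables outside $S^*$ is a parent of another of its variables. So this union is a hedge over $S^*$, which is a contradiction.

Every unit that contributes to $\omega_\Gamma$ thus supplies a hedge-free copy of each component of $\Gamma$. Each unit contributes at most $C/N$, and each copy serves at most $a$ units. Hence $\omega(D)\le Cn(D)/N$. Since also $\omega(D)\le C$, we get $\omega(D)^2/n(D)\le C/N$. $\square$

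**Proof of Theorem 4.3.** Put $n_*=\min_Dn(D)$ and $\gamma_D=\omega(D)/n(D)$. With probability tending to one, no $\hat p_D$ has a zero entry and no truncation occurs. A Taylor expansion gives
$$
\hat\tau-\tau=\sum_{D,S}\xi_{D,S}+O_P\Big(\sum_D\gamma_D\Big),
$$
and the remainder is $O_P(rn_*^{-1/2})$. The summands are centered, satisfy $|\xi_{D,S}|\le C\gamma_D$, and have a dependency graph of bounded degree. Moreover, for $j=2,3,4$,
$$
\sum_{D,S}\gamma_D^j\le Cr^jn_*^{1-j/2}.
$$

For such sums, Theorem 3.6 of Ross (2011) bounds the Wasserstein distance between $\sum\xi_{D,S}/\sigma$ and $\mathcal N(0,1)$ by
$$
C\sigma^{-3}\sum\mathbb E|\xi_{D,S}|^3+C\sigma^{-2}\Big(\sum\mathbb E\,\xi_{D,S}^4\Big)^{1/2},
$$
where $C$ depends only on the degree bound. This is $O(n_*^{-1/2})$.

The version of $\hat\sigma^2$ computed with $\xi$ in place of $\hat\xi$ has mean $\sigma^2$. Its variance is at most $C\sum_{D,S}\gamma_D^4=o(r^4)$. Finally, $\max_{D,S}|\hat\xi_{D,S}-\xi_{D,S}|/\gamma_D=o_P(1)$, so the plug-in step changes it by $o_P(r^2)$. Thus $\hat\sigma/\sigma\to1$ in probability, and Slutsky's theorem completes the proof. $\square$

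**Proof for Example 4.5.** The factors on $\{Y_i\}$ have a diverging number of hedge-free copies, so they are uniformly consistently estimable. It remains to treat the triangle with outputs $(b_1,b_2,b_3)$.

Let $K_b$ be the integral operator, on $L^2$ of the distribution of $U$, with kernel $\mathbb P(Z_i=b\mid U_i=u,U_{i+1}=u')$. Its Hilbert–Schmidt norm is at most one. Put $T=K_{b_1}K_{b_2}K_{b_3}$. The required factor is $\operatorname{tr}T$. A cycle of length $3j$ shows the periodic pattern $b_1b_2b_3b_1\cdots$ with probability $\operatorname{tr}T^j$. So each $\operatorname{tr}T^j$ with $j\ge2$ is uniformly consistently estimable by a frequency.

By the inequalities of Horn, Hölder and Weyl, the eigenvalues of $T$ satisfy $\sum_l|\lambda_l|^{2/3}\le1$. By Lidskii's theorem, $\operatorname{tr}T^j=\sum_l\lambda_l^j$ for all $j\ge1$ (see Simon, 2005). Ordered by modulus, the eigenvalues therefore lie in the set $\{\lambda:|\lambda_l|\le l^{-3/2}\}$. This set is compact in $\ell^1$, and all power sums are continuous on it.

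The power sums with $j\ge2$ determine the meromorphic function $z\mapsto\sum_l\lambda_l^2z^2/(1-\lambda_lz)$. Its poles and residues determine the nonzero $\lambda_l$ with their multiplicities, and hence $\sum_l\lambda_l$. By compactness, for every $\delta>0$ there are $j_0$ and $\delta'>0$ such that the power sums of orders $2,\dots,j_0$, known within $\delta'$, determine $\operatorname{tr}T$ within $\delta$. Hence $\limsup\mathcal R\le C\delta$ for every $\delta>0$. $\square$
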